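# Biorthogonal Ensembles on the Whole Line: Universality at the Origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin found two limit kernels for the ensembles with interaction $(x_i-x_j)(x_i^\theta-x_j^\theta)$. The first describes a hard edge and is now known to be universal. The second describes the origin of the Hermite ensemble, where there are points on both sides. We show that for $\theta\ne1$ the second kernel is not universal. It is the symmetric member of a new family, which up to dilation has one parameter, and shifting the Gaussian weight produces every member.

Our main result is that this family is universal. It describes the origin for every continuous confining potential that is analytic near the origin and whose equilibrium measure does not degenerate there. Nothing is assumed about the rest of the equilibrium measure. The proof uses a winding number in place of local and global parametrices. It also explains the symmetry $\theta\leftrightarrow1/\theta$ of the Hermite kernel.

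## 1. Introduction

Let $\theta>0$ and $f(x)=\operatorname{sign}(x)|x|^\theta$. The biorthogonal ensemble with weight $\omega$ on an interval $I$ has the joint density
$$
const\cdot\prod_{i=1}^N\omega(x_i)\prod_{i<j}(x_i-x_j)\bigl(f(x_i)-f(x_j)\bigr). \tag{1.1}
$$
Muttalib [Mu] proposed it as a model of disordered conductors. Its correlation functions are
$$
\rho_{nN}(x_1,\dots,x_n)=\prod_{i=1}^n\omega(x_i)\cdot\det\bigl[K_N(x_i,f(x_j))\bigr]_{i,j=1}^n, \tag{1.2}
$$
where $K_N(z,\eta)$ is a polynomial of degree less than $N$ in each variable.

Borodin [B] computed the scaling limits at the origin for three classical weights. We write his kernels in the variables $z=x_i$, $\eta=f(x_j)$. The Jacobi and Laguerre weights give
$$
\mathcal B^{(\alpha,\theta)}(z,\eta)=\theta\int_0^1J_{\frac{\alpha+1}\theta,\frac1\theta}(tz)\,J_{\alpha+1,\theta}(t^\theta\eta)\,t^\alpha dt,\qquad J_{a,b}(z)=\sum_{m\ge0}\frac{(-z)^m}{m!\,\Gamma(a+bm)}.
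$$
The Hermite weight $|x|^\alpha e^{-x^2}$ on $\mathbb R$ gives
$$
\mathcal K^{Her}(z,\eta)=\mathcal B^{(\frac{\alpha-1}2,\theta)}(z^2,\eta^2)+z\eta\,\mathcal B^{(\frac{\alpha+\theta}2,\theta)}(z^2,\eta^2). \tag{1.3}
$$

Universality of the first kernel, for one-cut regular analytic potentials, was proved by Kuijlaars and Molag [KM] for $\theta=1/2$, by Molag [Mo] for integer $1/\theta$, by Wang and Zhang [WZ] for integer $\theta$, and by Wang [W] for all $\theta$.

The second kernel reappears in matrix products of Hermite type [FIL]. For an even weight $K_N$ splits into two half-line kernels, so the theorems just quoted lead back to (1.3). For $\theta=1$ the kernel (1.3) is universal without any symmetry assumption [KV]. For $\theta\ne1$ and a weight that is not even, we know of no earlier result. In that case (1.3) turns out to be the wrong answer in general.

Take $\omega(x)=|x|^\alpha e^{-NV(x)}$ with $\alpha>-1$, let $\mu$ be the equilibrium measure, and set
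$$
\gamma=\frac{2\theta}{1+\theta}.
$$
Suppose that $V$ is analytic near the origin and that the origin is interior to the support of $\mu$. Then the limits
$$
c_+=\lim_{x\downarrow0}x^{-\gamma}\mu([0,x]),\qquad c_-=\lim_{x\downarrow0}x^{-\gamma}\mu([-x,0]) \tag{1.4}
$$
exist. For $\theta=1$ they are equal, but for $\theta\ne1$ their ratio can be any positive number. We prove (Theorem 4.1) that whenever $c_\pm>0$,
$$
\lim_{N\to\infty}N^{-n/\gamma}\rho_{nN}\Bigl(\frac{x_1}{N^{1/\gamma}},\dots,\frac{x_n}{N^{1/\gamma}}\Bigr)=\prod_{i=1}^n|x_i|^\alpha\cdot\det\bigl[\mathcal K_{c_+,c_-}(x_i,f(x_j))\bigr]_{i,j=1}^n, \tag{1.5}
$$
with a kernel that depends only on $\alpha,\theta,c_+,c_-$. Away from the origin $V$ need only be continuous, and the support of $\mu$ may have any number of components.

The limit kernel is determined by a scalar boundary value problem. It has the form
$$
\mathcal K_{c_+,c_-}(z,\eta)=\int_0^1\bigl[\phi_1(tz)\psi_1(t^\theta\eta)+\phi_2(tz)\psi_2(t^\theta\eta)\bigr]t^\alpha dt \tag{1.6}
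$$
with entire functions $\phi_i,\psi_i$. It is a dilation of (1.3) exactly when $c_+=c_-$, and different ratios $c_+/c_-$ give different point processes (Theorem 5.2). Every ratio occurs for a potential $x^2+tx$, and an arbitrarily small $t\ne0$ already changes the limit (Corollary 5.3).

Borodin asked for a natural explanation of the invariance of (1.3) under $\theta\mapsto1/\theta$. Our class of potentials is closed under the substitution $x\mapsto f(x)$, so this invariance follows from universality and holds for the whole family (Corollary 5.4).

We do not treat the degenerate case $c_+c_-=0$, and we have no closed formula for $\phi_i,\psi_i$ when $c_+\ne c_-$.

The proof glues the kernel and its Cauchy transform into one function on a plane, which is obtained by welding two half-planes along $f$. Several tools are borrowed. The Cauchy transform in the variable $f(x)$ and the gluing of two planes appear in [CR], [WZ], [W]. Opening lenses and deducing solvability from a vanishing lemma are part of the steepest descent method [DKMVZ], whose $\bar\partial$ form is due to McLaughlin and Miller [MM]. Our treatment of zeros follows classical arguments for Hermite–Padé approximants [GR].

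The new ingredient is the winding number of the glued function. A lower bound for it gives the vanishing lemma. Its exact value at finite $N$ replaces the fine analysis of the ensemble away from the origin.

Section 2 contains general facts about $K_N$ and $\mu$. Section 3 studies the local problem, and Section 4 proves universality. Section 5 treats the shifted Hermite ensemble and the properties of the new kernels. Two proofs from potential theory are postponed to Section 6.

## 2. Generalities

From now on $\theta\neq1$ and $\alpha>-1$. The interval $I$ is closed, possibly unbounded, and contains $0$ in its interior. The potential $V$ is continuous on $I$, with $V(x)/\log|x|\to\infty$ at infinity, and $\omega=|x|^\alpha e^{-NV}$. The letters $C,c$ denote positive constants independent of $N$.

The coefficients of $K_N$ form the inverse of the Gram matrix [B, Proposition 2.2]. Equivalently,
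$$
\int_IK_N(x,\eta)\,Q(f(x))\,\omega(x)dx=Q(\eta)\qquad\text{for all polynomials $Q$ with }\deg Q<N. \tag{2.1}
$$
Fix a real $\eta=f(\xi)$ and put
$$
P(z)=K_N(z,\eta),\qquad \mathcal C(y)=\int_I\frac{P(x)\omega(x)dx}{f(x)-y}+\frac1{y-\eta}.
$$

**Proposition 2.1.** *We have $P(z)=b\prod_{j=1}^n(z-x_j)$, where $b\neq0$, $n\ge N-2$, and the $x_j$ are real and distinct, with at most one outside $I$. Define the positive measure*
$$
d\sigma=(f(x)-\eta)^2\prod_{j=1}^n(x-x_j)(f(x)-f(x_j))\;\omega(x)dx .
$$
*Then*
$$
\mathcal C(y)=\frac{b\,h(y)}{(y-\eta)^2\prod_j(y-f(x_j))},\qquad h(y)=\int\Bigl(\frac1{f(x)-y}-\frac1{f(x)-\eta}\Bigr)d\sigma, \tag{2.2}
$$
$$
\int\frac{d\sigma}{(f(x)-f(x_i))(f(x)-f(x_j))}=0\qquad(i\ne j). \tag{2.3}
$$

*Proof.* By (2.1), $\int P\omega=1$, so $P\ne0$. Suppose that $(x-\xi)P(x)$ changes sign inside $I$ only at $t_1,\dots,t_k$, with $k\le N-2$. For $Q(y)=(y-\eta)\prod(y-f(t_i))$ the integrand in (2.1) has constant sign, while $Q(\eta)=0$. This is impossible. So there are at least $N-1$ sign changes. Since the degree is at most $N$, the first assertion follows.

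The measure $\nu=P\omega\,dx-\delta_\xi$ annihilates polynomials in $f$ of degree less than $N$, and $\mathcal C(y)=\int(f-y)^{-1}d\nu$. Hence
$$
Q(y)\mathcal C(y)=\int\frac{Q(f)}{f-y}\,d\nu\qquad(\deg Q\le N).
$$
The choice $Q=(y-\eta)\prod_j(y-f(x_j))$ gives (2.2). For (2.3), use (2.1) with $Q=(y-\eta)^2\prod_{l\ne i,j}(y-f(x_l))$. ∎

**Proposition 2.2.** *There is a unique compactly supported probability measure $\mu$ on $I$ such that, for some constant $\ell$,*
$$
\int\log\bigl(|x-x'|\,|f(x)-f(x')|\bigr)d\mu(x')-V(x)\le\ell\quad\text{on }I, \tag{2.4}
$$
*with equality on the support of $\mu$.*

*If $\eta=\eta_N$ stays bounded, there are $b_N>0$ such that, locally uniformly off the real axis,*
$$
\frac1N\log\frac{|P(z)|}{b_N}\to\int\log|z-x|\,d\mu(x),\qquad \frac1N\log\frac{|\mathcal C(y)|}{b_N}\to\ell-\int\log|y-f(x)|\,d\mu(x). \tag{2.5}
$$
*Moreover, $|P(z)|\le b_NC^N$ on bounded sets, and $|\mathcal C(y)|\le b_NC^N/|\operatorname{Im}y|$.*

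The proof is in Section 6. Conditions (2.4) are the usual variational conditions for the equilibrium measure of (1.1), see [CR], [BLTW].

Our hypotheses on $V$ are the following.

**(A)** Near the origin $V(x)=V_1(x)+V_2(f(x))$, where $V_1,V_2$ are real analytic near $0$.

**(B)** The origin is interior to the support of $\mu$, and both limits (1.4) are positive.

If $V$ is analytic near the origin, then (A) holds with $V_2=0$.

We now glue the upper half of the $z$-plane to the lower half of the $y$-plane, identifying $z=x$ with $y=f(x)$. With principal branches, the maps $\zeta=z^\gamma$ and $\zeta=y^{\gamma/\theta}$ send these half-planes onto the sectors
$$
\Omega_1=\{0<\arg\zeta<\pi\gamma\},\qquad\Omega_2=\{\pi\gamma-2\pi<\arg\zeta<0\}. \tag{2.6}
$$
Here we used $\gamma+\gamma/\theta=2$. The sectors fill the $\zeta$-plane and meet along the rays $R_+=\mathbb R_+$ and $R_-=e^{i\pi\gamma}\mathbb R_+$. On the rays, $x$ and $f(x)$ have the same image.

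**Proposition 2.3.** *Assume (A), and let the origin be interior to the support of $\mu$. Then the functions*
$$
\int\log(z-x)\,d\mu(x)-V_1(z)\ \text{ in }\Omega_1,\qquad \ell-\int\log(y-f(x))\,d\mu(x)+V_2(y)\ \text{ in }\Omega_2
$$
*form one holomorphic function near $\zeta=0$. Write it as $const+G(\zeta)$, where $G(\zeta)=A\zeta+O(\zeta^2)$. The limits (1.4) exist, and*
$$
c_+=-\frac{\operatorname{Im}A}\pi,\qquad c_-=\frac{\operatorname{Im}(Ae^{i\pi\gamma})}\pi,\qquad\text{that is,}\qquad A=\pi\,\frac{c_-+c_+e^{-i\pi\gamma}}{\sin\pi\gamma}. \tag{2.7}
$$

*Proof.* The two logarithmic integrals in (2.4) are upper semicontinuous, and their sum is continuous on an interval around $0$. So each is continuous there. By the continuity principle [R, Theorem 3.1.3], a potential whose restriction to the support is continuous at a point is continuous there as a function on $\mathbb C$.

Thus the real parts of our two functions extend continuously to the rays, where they agree by (2.4). The measure $\mu$ has no atoms, and both imaginary parts extend continuously with value $\pi\mu((x,\infty))$. Morera's theorem and the theorem on removable singularities give the first claim. Finally,
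$$
\pi\mu([0,x])=-\operatorname{Im}G(x^\gamma),\qquad\pi\mu([-x,0])=\operatorname{Im}G(e^{i\pi\gamma}x^\gamma).\qquad∎
$$

## 3. The local problem

In this section $c_\pm>0$ are arbitrary, $A$ is given by (2.7), and $a=\alpha+1-\theta$. Discs and circles are centered at the origin. Radius $X$ in the $z$-plane corresponds to radius $X^\theta$ in the $y$-plane and to radius $X^\gamma$ in the $\zeta$-plane.

A *polar part* is a real rational function $s(y)$ with real poles and $s(\infty)=0$. A *pair* $(p,q)$ in a disc, with polar part $s$, consists of a holomorphic function $p(z)$, real on the real axis, and a function $q(y)$ with the following property. For every smaller radius $X$,
$$
q(y)=\int_{-X}^X\frac{p(x)|x|^\alpha dx}{f(x)-y}+s(y)+H_X(y), \tag{3.1}
$$
where $H_X$ is holomorphic in $|y|<X^\theta$ and real on the real axis. Thus $q(\bar y)=\overline{q(y)}$ and
$$
q(f(x)+i0)-q(f(x)-i0)=\frac{2\pi i}\theta|x|^ap(x). \tag{3.2}
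$$

**Problem $(A,s)$.** *Find a pair in the whole plane, with polar part $s$, such that $z^ap(z)$ in $\Omega_1$ and $q(y)$ in $\Omega_2$ are $O\bigl(|\zeta|^{a/2-1}|e^{A\zeta}|\bigr)$ as $\zeta\to\infty$.*

We encode a pair by one function of $\zeta$. With arguments as in (2.6), put
$$
\Phi_0=-\frac{2\pi i}\theta\,\zeta^{-a/2}z^ap(z)\ \text{ in }\Omega_1,\qquad\Phi=\zeta^{-a/2}q(y)\ \text{ in }\Omega_2 .
$$
Fix $\epsilon_0>0$ smaller than a quarter of the opening of either sector. If $\zeta\in\Omega_1$ makes an angle $\epsilon\le\epsilon_0$ with $R_\pm$, let $\zeta^*\in\Omega_2$ be its mirror image in that ray, and set
$$
\Phi^*(\zeta)=e_\pm\overline{\Phi(\zeta^*)},\qquad e_+=1,\quad e_-=e^{i\pi a(2-\gamma)}.
$$
Relation (3.2) says that $\Phi_0+\Phi^*=\Phi$ on both rays.

Let $\chi$ be a smooth function of $\arg\zeta$ on $\Omega_1$, with values in $[0,1]$, equal to $1$ within angle $\epsilon_0/2$ of the rays and to $0$ beyond angle $\epsilon_0$. Define
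$$
\Phi=\Phi_0+\chi\Phi^*\quad\text{in }\Omega_1 .
$$
Away from the origin and the poles of $s$, the function $\Phi$ is single-valued and smooth, it is holomorphic near the rays, and
$$
\bar\partial\Phi=\Phi^*\,\bar\partial\chi,\qquad|\bar\partial\chi|\le C/|\zeta|. \tag{3.3}
$$

We have $\operatorname{Re}A(\zeta-\zeta^*)=2\pi c_\pm|\zeta|\sin\epsilon$. So if $F$ is holomorphic in a disc and $|F'-A|\le\frac\pi2\min c_\pm$ there, then
$$
\operatorname{Re}F(\zeta)-\operatorname{Re}F(\zeta^*)\ge c\,|\zeta|\,\epsilon. \tag{3.4}
$$
In particular, the growth condition in Problem $(A,s)$ is equivalent to $\Phi e^{-A\zeta}=O(1/\zeta)$.

Call a circle *good* if it avoids the poles of $s$ and satisfies three conditions:

- $\Phi$ has no zeros on it;
- $p\ne0$ at its two real points;
- $|\Phi^*|<|\Phi|$ at its points with $0<\epsilon\le\epsilon_0$.

Let $\operatorname{wind}\Phi$ be the winding number of $\Phi$ on the circle. Let $\Delta\arg$ denote the increment of the argument along the upper semicircle, run counterclockwise, in the $z$-plane or the $y$-plane.

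**Lemma 3.1.** *On a good circle,*
$$
\bigl|2\pi\operatorname{wind}\Phi-\Delta\arg p-\Delta\arg q\bigr|<\pi. \tag{3.5}
$$
*If $s=0$, then $\operatorname{wind}\Phi\ge0$.*

*Proof.* On the closed arc in $\Omega_1$, the ratio $\Phi_0/\Phi=1-\chi\Phi^*/\Phi$ has positive real part. At the endpoints this uses $p\ne0$. So the increments of $\arg\Phi$ and $\arg\Phi_0$ along this arc differ by less than $\pi$. The latter increment is $\pi a-\pi a\gamma/2+\Delta\arg p$. By the symmetry of $q$, the increment of $\arg\Phi$ along the arc in $\Omega_2$ is $-\pi a+\pi a\gamma/2+\Delta\arg q$. This proves (3.5).

Let $s=0$, and let the circle have radius $X$ in the $z$-plane. Let $t_1,\dots,t_n$ be the sign changes of $p$ in $(-X,X)$. Since $p$ is real, $\Delta\arg p$ is $\pi$ times the number of its zeros in the disc. So $\Delta\arg p\ge\pi n$.

With the right choice of sign, $g(y)=\pm q(y)\prod(y-f(t_j))$ is the Cauchy transform of a positive measure plus a real holomorphic function. Hence for $\tau>0$ the function $g+i\tau$ has positive imaginary part just above $[-X^\theta,X^\theta]$. Apply the argument principle to it in the upper half-disc, and let $\tau\to0$. We get
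$$
\Delta\arg g\ge\arg g(-X^\theta)-\arg g(X^\theta)>-\pi,
$$
where both arguments lie in $(0,\pi)$. Therefore $\Delta\arg q>-\pi-\pi n$, and (3.5) gives $\operatorname{wind}\Phi>-1$. ∎

We shall use the differential inequality
$$
|\bar\partial u(\zeta)|\le Ce^{-c|\zeta|}\Bigl(\max_{|\xi|=|\zeta|}|u(\xi)|+m\Bigr),\qquad m\ge0. \tag{3.6}
$$
For $m=0$ it is preserved, with the same constants, when $u$ is multiplied by an integer power of $\zeta$. For a pair in the whole plane, (3.3) and (3.4) show that $u=\Phi e^{-A\zeta}$ satisfies it with $m=0$ for large $|\zeta|$.

**Lemma 3.2.** *Let $R$ be large enough in terms of $C,c$. If $u$ is bounded and $C^1$ on $|\zeta|\ge R$ and satisfies (3.6), then*
$$
\sup|u|\le2\max_{|\zeta|=R}|u|+m,\qquad u=u(\infty)+O(1/\zeta).
$$

*Proof.* Let $T(\zeta)=\frac1\pi\int_{|\xi|>R}\frac{\bar\partial u(\xi)}{\zeta-\xi}\,d^2\xi$. Then $T=O(1/\zeta)$, and $|T|\le\frac14(\sup|u|+m)$ if $R$ is large. The function $u-T$ is bounded and holomorphic. Apply the maximum principle to it. ∎

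**Proposition 3.3.** *Problem $(A,s)$ has at most one solution.*

*Proof.* We may assume $s=0$. Let $u=\Phi e^{-A\zeta}$.

Suppose first that $\zeta^ku$ is bounded for every $k$. Lemma 3.2 gives $|u(\zeta)|\le2(R/|\zeta|)^k\max_{|\xi|=R}|u|$. So $u=0$ for $|\zeta|>R$, and the pair is zero.

Otherwise there is a largest $k\ge1$ for which $v=\zeta^ku$ is bounded. By Lemma 3.2, $v(\infty)\ne0$. Since $v$ is holomorphic in sectors around the rays, Cauchy's estimate gives
$$
\log|\Phi(\zeta)/\Phi(\zeta^*)|=2\pi c_\pm|\zeta|\sin\epsilon+O(\epsilon)
$$
for large $|\zeta|$. So every large circle that avoids the real zeros of $p$ is good. On such a circle $\operatorname{wind}\Phi=-k<0$, which contradicts Lemma 3.1. ∎

For polar parts we write $s_n\to s$ if the convergence is uniform outside a fixed disc.

**Lemma 3.4.** *Let $(p_n,q_n)$ be pairs in discs exhausting the plane. Suppose that $s_n\to s$ uniformly for $|\zeta|\ge R/2$, with no poles there, and that the $\Phi_n$ are locally uniformly bounded on $|\zeta|\ge R$. Then there is a pair in the whole plane with polar part $s$ such that, along a subsequence, $p_n\to p$ on $\mathbb C$ and $\Phi_n\to\Phi$ on $|\zeta|\ge R$, locally uniformly.*

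*Proof.* A bound for $\Phi_n$ on a circle bounds $q_n$ and $p_n$ on it. So the $p_n$ form a normal family. Along a convergent subsequence the integrals in (3.1) converge uniformly up to the real axis, away from $0$ and $\pm X^\theta$, because their densities are analytic there. By the maximum principle, the functions $H_X$ also form normal families. A diagonal subsequence finishes the proof. ∎

**Proposition 3.5.** *Let $(p_n,q_n)$ be pairs in the discs $|\zeta|<r_n$, where $r_n\to\infty$, with polar parts $s_n\to s$. Suppose that $\Phi_n=e^{G_n}u_n$ for $R_0\le|\zeta|<r_n$, where:*

- *$G_n(\zeta)\to A\zeta$ locally uniformly;*
- *each $u_n$ is $C^1$ on all of $|\zeta|\ge R_0$ and is $O(1/\zeta)$ at infinity;*
- *the $u_n$ satisfy (3.6) with $m=0$ and constants independent of $n$.*

*Then Problem $(A,s)$ has a solution $(p,q)$, and $p_n\to p$ locally uniformly.*

*Proof.* Fix a large $R$ and put $M_n=\max_{|\zeta|=R}|\zeta u_n|$. By Lemma 3.2, $|\zeta u_n|\le2M_n$ for $|\zeta|\ge R$.

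Divide the pairs by $1+M_n$ and apply Lemma 3.4. Every subsequence has a further subsequence along which $(1+M_n)^{-1}\to\lambda$ and the divided pairs converge to a solution of Problem $(A,\lambda s)$. This solution satisfies $\max_{|\zeta|=R}|\zeta u|=1-\lambda$. Proposition 3.3 excludes $\lambda=0$. So the original pairs converge along that subsequence to a solution of Problem $(A,s)$, and this solution is unique. ∎

## 4. Ensembles with a general potential

**Theorem 4.1.** *Assume (A) and (B). For every real $\eta$, Problem $\bigl(A,\frac1{y-\eta}\bigr)$ has a unique solution $(p,q)$. Put $\mathcal K_{c_+,c_-}(z,\eta)=p(z)$ and $L=N^{1/\gamma}$. Then*
$$
\lim_{N\to\infty}L^{-\alpha-1}e^{-NV_1(z/L)-NV_2(\eta/L^\theta)}K_N\Bigl(\frac zL,\frac\eta{L^\theta}\Bigr)=\mathcal K_{c_+,c_-}(z,\eta), \tag{4.1}
$$
*uniformly on compact subsets of $\mathbb C\times\mathbb R$. Consequently (1.5) holds, and the point process $\{Lx_i\}$ converges in distribution to a limit that depends only on $\alpha,\theta,c_+,c_-$.*

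Take any real sequence $\eta_N$ with $L^\theta\eta_N\to\eta$. With $P$ and $\mathcal C$ formed at $\eta_N$, set
$$
p_N(z)=P(z)e^{-NV_1(z)-NV_2(\eta_N)},\qquad q_N(y)=\mathcal C(y)e^{NV_2(y)-NV_2(\eta_N)}.
$$
This is a pair in a fixed disc, with polar part $1/(y-\eta_N)$, because difference quotients of $e^{NV_2}$ are holomorphic. Let $\Phi_N$ be its glued function.

Choose $\delta>0$ so that the pair and $G$ are defined for $|\zeta|<8\delta$, and $|G'-A|\le\frac\pi4\min c_\pm$ there. By (2.5) and (3.4), after changing the constants $b_N$,
$$
\frac1N\log|\Phi_N/b_N|\to\operatorname{Re}G\qquad\text{locally uniformly off the rays.} \tag{4.2}
$$
The behaviour near the rays is controlled by the next lemma, which is proved in Section 6.

**Lemma 4.2.** *The convergence (4.2) holds in $L^1_{loc}$ on $0<|\zeta|<8\delta$. The set of $r\in[\delta,7\delta]$ for which the circle $|\zeta|=r$ is not good has measure $o(1)$.*

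*Proof of Theorem 4.1.* We first compute the winding number on a good circle. The exponential factors are real at both ends of the semicircle, so they do not contribute to $\Delta\arg$.

Let $k$ be the number of zeros of $P$ inside the circle. Then $\Delta\arg p_N=\pi k$, and by (2.2),
$$
\Delta\arg q_N=\Delta\arg h-2\pi-\pi k.
$$
Since $\operatorname{Im}h>0$ on the closed semicircle, $|\Delta\arg h|<\pi$. Now (3.5) gives
$$
\operatorname{wind}\Phi_N=-1. \tag{4.3}
$$

For large $N$ there are good circles with radii in $(\delta,2\delta)$ and in $(6\delta,7\delta)$. By (4.2), any zero of $\Phi_N$ between them lies near a ray. There $\Phi_N$ is holomorphic, so such a zero would increase the winding number. Hence (4.3) shows that $\Phi_N$ has no zeros in the annulus $2\delta\le|\zeta|\le6\delta$, and that $\log(\zeta\Phi_N)$ is single-valued in it.

Next we factor $\Phi_N$. On the annulus, $\bar\partial\Phi_N/\Phi_N=O(e^{-cN})$ by (3.3), (3.4) and (4.2). The solid Cauchy transform $T_N$ of this function over the annulus is also $O(e^{-cN})$. The function $\log(\zeta\Phi_N)-T_N$ is holomorphic, and its Laurent expansion gives
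$$
\log(\zeta\Phi_N)=G_N^++G_N^-+T_N.
$$
Here $G_N^+$ is holomorphic for $|\zeta|<6\delta$ and vanishes at $0$, while $G_N^-$ is holomorphic for $|\zeta|>2\delta$, including infinity. By Lemma 4.2, the derivative of $(G_N^++G_N^-)/N$ tends to $G'$ locally uniformly in the open annulus. Therefore
$$
G_N^+/N\to G\qquad\text{locally uniformly in }|\zeta|<6\delta. \tag{4.4}
$$

Let $\chi_1$ be a radial cutoff function, equal to $1$ for $|\zeta|\le4\delta$ and to $0$ for $|\zeta|\ge5\delta$. Define
$$
u_N=\Phi_Ne^{-G_N^+}\quad(|\zeta|\le4\delta),\qquad u_N=\zeta^{-1}e^{G_N^-+\chi_1T_N}\quad(|\zeta|\ge3\delta).
$$
The two definitions agree where both apply. Outside radius $5\delta$, the function $u_N$ is holomorphic and $O(1/\zeta)$. For $3\delta\le|\zeta|\le5\delta$ we have $|\bar\partial u_N|\le Ce^{-cN}|u_N|$. For $|\zeta|\le3\delta$, apply (3.4) to $G_N^+/N$ and use (3.3). This gives
$$
|\bar\partial u_N(\zeta)|\le\frac C{|\zeta|}e^{-cN|\zeta|}\max_{|\xi|=|\zeta|}|u_N(\xi)|.
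$$

Finally, pass to the pair $L^{-\alpha-1}p_N(z/L)$, $L^{-\theta}q_N(y/L^\theta)$. Its polar part is $1/(y-L^\theta\eta_N)$, and its glued function is a constant multiple of $\Phi_N(\zeta/N)$. By (4.4), $G_N^+(\zeta/N)\to A\zeta$. By the estimates above, $u_N(\zeta/N)$ satisfies (3.6) outside a fixed disc, with $m=0$ and constants independent of $N$.

Proposition 3.5 now gives both the solvability and the convergence. Since the sequence $\eta_N$ was arbitrary, (4.1) is locally uniform.

The exponential factors in (4.1) reproduce $\prod e^{-NV}$ in (1.2), so (1.5) follows. By Hadamard's inequality the Fredholm series for the Laplace functionals converge as well. This gives convergence in distribution. ∎

## 5. Shifted Hermite ensemble

Put $\kappa=2-\gamma=2/(1+\theta)$ and $d=(\theta/2)^{\gamma/2}$. The conformal map below is a two-sided counterpart of the one in [CR].

**Proposition 5.1.** *Let $\varphi\in(0,\pi)$ satisfy $\kappa\varphi<\pi$ and $\kappa(\pi-\varphi)<\pi$. Then the potential*
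$$
V(x)=x^2+tx,\qquad t=\sqrt{8/\theta}\,\cos\varphi,
$$
*on $I=\mathbb R$ satisfies (A) and (B), with*
$$
c_+=\frac{\sin\kappa\varphi}{\pi\kappa d},\qquad c_-=\frac{\sin\kappa(\pi-\varphi)}{\pi\kappa d}. \tag{5.1}
$$

*Proof.* For $\operatorname{Im}w>0$ set
$$
\zeta=d\,w^{-\kappa}(w^2-2w\cos\varphi+1),\qquad F=\log w-\frac\theta2w^2+(\theta-1)w\cos\varphi.
$$
The first map sends the half-lines $\pm w>0$ onto infinite slits along $R_\pm$ that do not reach the origin. It has one critical point on each half-line, tends to infinity at $w=0,\infty$, and has a single simple zero at $e^{i\varphi}$. By the argument principle it is a conformal map onto the plane with the two slits removed. Infinity in $\Omega_1$ corresponds to $w=\infty$, and infinity in $\Omega_2$ to $w=0$.

Regard $F$ as a function of $\zeta$. Differentiation gives
$$
F'(\zeta)=-\frac{w^\kappa}{\kappa d}. \tag{5.2}
$$
We have $\operatorname{Im}F=0$ on the slit in $R_+$ and $\operatorname{Im}F=\pi$ on the slit in $R_-$. Define $\mu$ by requiring that $\pi\mu((x,\infty))$ equal $\operatorname{Im}F$ at the image of $x$. This is a signed measure of mass one, supported on a compact interval around $0$.

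We check that it is positive. By (5.2), its density for $x>0$ has the sign of $\sin(\kappa\arg w)$. This is positive at the origin. If it vanished before the tip of the slit, we would have $\kappa\arg w=\pi$ and $\zeta>0$, so that $w^2-2w\cos\varphi+1<0$. That forces $\operatorname{Re}w=\cos\varphi$ and $\operatorname{Im}w>\sin\varphi$. Then $\arg w$ lies between $\varphi$ and $\pi/2$, and $\kappa\arg w<\pi$, a contradiction. The case $x<0$ is the same with $\pi-\varphi$ in place of $\varphi$.

As $w\to\infty$ we have $z=\sqrt{\theta/2}\,\bigl(w-\frac2\gamma\cos\varphi\bigr)+O(1/w)$. Hence $F=\log z-V(z)+O(1)$ at infinity in $\Omega_1$. Similarly, $F=-\log y+O(1)$ at infinity in $\Omega_2$. The functions
$$
F+V(z)-\int\log(z-x)\,d\mu(x),\qquad F+\int\log(y-f(x))\,d\mu(x)
$$
are therefore bounded in their half-planes and real on the boundary. So they are constant.

Thus, up to a constant, the left side of (2.4) is the value of $\operatorname{Re}F$ from the side of $\Omega_1$ minus its value from the side of $\Omega_2$. This difference vanishes on the support. By (5.2) it decreases along each slit, because $|w|$ is larger on the side of $\Omega_1$. So $\mu$ is the equilibrium measure, and $A=-e^{i\kappa\varphi}/(\kappa d)$. Now (2.7) gives (5.1). ∎

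The ratio of the two numbers (5.1) is strictly monotone in $\varphi$, since its derivative has the sign of $\sin\pi\kappa\ne0$. It takes every value in $(0,\infty)$.

**Theorem 5.2.** *For all $c_\pm>0$ and all real $\eta$, Problem $\bigl(A,\frac1{y-\eta}\bigr)$ has a unique solution. The resulting kernel $\mathcal K=\mathcal K_{c_+,c_-}$ has the following properties.*

(i) *For $\lambda>0$, $\ \mathcal K_{\lambda^\gamma c_+,\lambda^\gamma c_-}(z,\eta)=\lambda^{\alpha+1}\mathcal K_{c_+,c_-}(\lambda z,\lambda^\theta\eta)$.*

(ii) *$\mathcal K$ extends to an entire function on $\mathbb C^2$ and has the form (1.6).*

(iii) *As $x\to\pm\infty$,*
$$
|x|^\alpha\mathcal K(x,f(x))=\gamma c_\pm|x|^{\gamma-1}+O(|x|^{-\gamma-1}).
$$

(iv) *$\mathcal K_{c_0,c_0}=\mathcal K^{Her}$, where $c_0=\frac{1+\theta}\pi\,\theta^{-\gamma/2}\sin\frac{\pi\gamma}2$.*

*Proof.* The substitution $(p,q)\mapsto(\lambda^{\alpha+1}p(\lambda z),\lambda^\theta q(\lambda^\theta y))$ replaces $A$ by $\lambda^\gamma A$. Together with Theorem 4.1 and Proposition 5.1, this gives solvability for all $c_\pm$, and also (i).

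(ii) The function $y^{-k-1}$ is a limit of divided differences of $1/(y-\eta)$ in $\eta$. By Proposition 3.5, Problem $(A,y^{-k-1})$ has a solution $(p_k,q_k)$. The same proposition, applied to partial sums, gives
$$
\mathcal K(z,\eta)=\sum_{k\ge0}p_k(z)\eta^k
$$
for every real $\eta$, locally uniformly in $z$. So $\mathcal K$ is entire.

Integration by parts in (3.1) shows that
$$
\hat p_k=(z\partial_z+\alpha+1+\theta k)p_k,\qquad\hat q_k=\theta(y\partial_y+k+1)q_k
$$
is a pair with zero polar part. Its function $u=\Phi e^{-A\zeta}$ is bounded at infinity. This follows from Cauchy's estimate at unit distance in the $\zeta$-plane, since $\Phi_0$ and $\Phi|_{\Omega_2}$ continue that far across the rays with the same bounds.

By Lemma 3.2 and Proposition 3.3, a pair with zero polar part and bounded $u$ is determined by $u(\infty)\in\mathbb C$. So all the $\hat p_k$ lie in a real vector space of dimension at most two. Hence
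$$
(z\partial_z+\theta\eta\partial_\eta+\alpha+1)\mathcal K(z,\eta)=\phi_1(z)\psi_1(\eta)+\phi_2(z)\psi_2(\eta)
$$
with entire $\phi_i,\psi_i$. Integrating the derivative of $t^{\alpha+1}\mathcal K(tz,t^\theta\eta)$ over $0<t<1$ gives (1.6).

(iii) Replacing $V(x)$ by $V(-x)$ interchanges $c_\pm$, so it is enough to let $x\to+\infty$. Put $\eta=f(x)$ and $\zeta_0=x^\gamma$. The function $u=\Phi e^{-A\zeta}$ has a simple pole at $\zeta_0$. Write
$$
u=\frac{b}{\zeta-\zeta_0}+v .
$$
The mirror image of the support of $\bar\partial\chi$ is at distance at least $c\zeta_0$ from $\zeta_0$. So $\zeta v$ satisfies (3.6) for $|\zeta|\ge1$, with $m=|b|/\zeta_0$ and constants independent of $x$. By Lemma 3.2,
$$
|\zeta v|\le2M+m\quad(|\zeta|\ge R),\qquad M=\max_{|\zeta|=R}|\zeta v| .
$$

We claim that $M=O(m)$. Otherwise, take a sequence $x\to\infty$ with $M/m\to\infty$, divide the pairs by $M$, and restrict them to $|\zeta|<\zeta_0/2$, where they have no pole. Lemma 3.4 then produces a nonzero solution of Problem $(A,0)$, contrary to Proposition 3.3. Hence $v(\zeta_0)/b=O(\zeta_0^{-2})$.

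Since $q$ has residue one at $\eta$, on $R_+$ we have
$$
q(y-i0)=\frac{(\zeta/\zeta_0)^{a/2}e^{A(\zeta-\zeta_0)}}{y'(\zeta_0)}\Bigl(\frac1{\zeta-\zeta_0}+\frac vb\Bigr).
$$
Take imaginary parts, let $\zeta\to\zeta_0$, and use (3.2). We get
$$
-\frac{\pi x^\alpha p(x)}{f'(x)}=\frac{\operatorname{Im}A+O(\zeta_0^{-2})}{y'(\zeta_0)} .
$$
Since $f'(x)/y'(\zeta_0)=\gamma x^{\gamma-1}$, this is (iii).

(iv) Take $t=0$ in Proposition 5.1. After multiplication of the points by $\sqrt N$ this is the Hermite ensemble of [B]. Its kernel converges to (1.3) on the scale $(N/2)^{-1/(2\theta)}$ [B, Theorem 5.4 and Section 6]. The exponential factor in (4.1) tends to one here. Our scaled variable is $2^{1/\gamma-1/2}$ times the one in [B]. So (i) and (5.1) give
$$
c_0=2^{1-\gamma/2}\,\frac{\sin(\pi\gamma/2)}{\pi\kappa d},
$$
which is the stated value. ∎

**Corollary 5.3.** *Let $t_*=\sqrt{8/\theta}\,\sin\bigl(\frac\pi2\min(\theta,1)\bigr)$. For $|t|<t_*$, the ensembles with weights $|x|^\alpha e^{-N(x^2+tx)}$ have scaling limits at the origin, and no two of these limits differ by a positive dilation. Up to dilation, they exhaust the limits in Theorem 4.1. Only $t=0$ gives the process with kernel (1.3).*

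*Proof.* This range of $t$ corresponds to the range of $\varphi$ in Proposition 5.1. By Theorem 5.2(iii), the ratio $c_+/c_-$ can be read off from the density of the limit process, and dilations preserve it. ∎

**Corollary 5.4.** *Let $\tilde\alpha=\frac{\alpha+1}\theta-1$ and $\tilde\theta=\frac1\theta$. Then for all $c_\pm>0$,*
$$
\mathcal K^{(\alpha,\theta)}_{c_+,c_-}(z,\eta)=\theta\,\mathcal K^{(\tilde\alpha,\tilde\theta)}_{c_+,c_-}(\eta,z).
$$

*Proof.* The substitution $y=f(x)$ turns $|x|^\alpha dx$ into $\theta^{-1}|y|^{\tilde\alpha}dy$. It turns (1.1) into an ensemble with parameters $\tilde\alpha,\tilde\theta$ and kernel $\theta^{-1}K_N$, with the two variables interchanged. It also interchanges $V_1$ and $V_2$, replaces $\gamma$ by $\gamma/\theta$, and preserves $c_\pm$. Apply Theorem 4.1 to both descriptions of the ensemble. ∎

The constant $c_0$ is unchanged by $\theta\mapsto1/\theta$, so this contains [B, Corollary 5.6]. The Gaussian weight is not preserved by $x\mapsto f(x)$. However, the limit retains only the numbers $c_\pm$, and these are preserved.

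## 6. Appendix

### Proof of Proposition 2.2

Suppose that $\mu$ and $\mu'$ both satisfy (2.4). Then they and their images under $f$ have finite logarithmic energy. Integrating the two conditions against $\mu-\mu'$ gives
$$
\iint\log\bigl(|x-x'|\,|f(x)-f(x')|\bigr)\,d(\mu-\mu')\,d(\mu-\mu')\ge0 .
$$
The logarithmic energy of a difference of two such probability measures is nonnegative, and it vanishes only if they are equal [ST, Lemma I.1.8]. Hence $\mu=\mu'$.

We obtain existence and (2.5) together. For $x\in I$ and $x'\in[-\infty,\infty]$ put
$$
k(x,x')=\log\frac{|x-x'|\,|f(x)-f(x')|}{(1+|x'|)(1+|f(x')|)}\le\log\bigl((1+|x|)(1+|f(x)|)\bigr),
$$
with $k(x,\pm\infty)=0$. Let $\mu_N=\frac1N\sum\delta_{x_j}$, where $x_j$ are the zeros of $P$. Pass to a subsequence along which $\mu_N$ converges to a probability measure $\mu$ on $[-\infty,\infty]$. Set
$$
\Psi_N=\int k(\cdot,x')\,d\mu_N(x')-V,\qquad\Psi=\int k(\cdot,x')\,d\mu(x')-V .
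$$
The function $\Psi$ is upper semicontinuous and locally integrable, and it tends to $-\infty$ at infinity. Let $\ell_*$ be its maximum, attained at $x_0$.

The averages of $\Psi$ over $J_\tau=I\cap[x_0-\tau,x_0+\tau]$ tend to $\ell_*$ as $\tau\to0$. Indeed, for $x'\neq x_0$ the averages of $k(\cdot,x')$ tend to $k(x_0,x')$. They are also at least $k(x_0,x')-C$, as one sees by rescaling $J_\tau$ and $f(J_\tau)$ to unit length. So dominated convergence applies.

Consider the integrals
$$
\mathcal I_N(J)=\int_Je^{N\Psi_N}F_N\,|x|^\alpha dx,
$$
where $0\le F_N\le C(1+|x|)^C$ and $\log F_N$ is bounded in $L^1_{loc}$. For every closed interval $J\subset I$ and every compact nondegenerate interval $J'\subset I$,
$$
\limsup\frac1N\log\mathcal I_N(J)\le\max_J\Psi,\qquad\liminf\frac1N\log\mathcal I_N(J')\ge\frac1{|J'|}\int_{J'}\Psi. \tag{6.1}
$$
For the first inequality, replace $k$ by the continuous function $\max(k,-M)$ on a compact part of $J$ and let $M\to\infty$. The tail is controlled by the growth of $V$. The second follows from Jensen's inequality, since $\int_{J'}k(x,x')dx$ is continuous in $x'$. Both remain true if two atoms are removed from $\mu_N$.

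Suppose that $\max_J\Psi<\ell_*$ and that $J$ contains two zeros $x_i<x_j$ for infinitely many $N$. By (2.3),
$$
\int_I\frac{(x-x_i)(x-x_j)}{(1+|x_i|)(1+|x_j|)}\,(f(x)-\eta)^2\exp\Bigl(\sum_{l\ne i,j}k(x,x_l)\Bigr)\omega(x)dx=0.
$$
The integrand is negative only inside $J$. For small $\tau$ the interval $J_\tau$ is disjoint from $J$, and by (6.1) its contribution is exponentially larger than that of $J$. This is a contradiction.

So every such $J$ eventually contains at most one zero. Also, at most one zero lies outside $I$. Hence $\mu$ is supported on the compact set $\{\Psi=\ell_*\}$. This is (2.4), with
$$
\ell=\ell_*+\int\log\bigl((1+|x|)(1+|f(x)|)\bigr)d\mu .
$$
By uniqueness, the whole sequence $\mu_N$ converges to $\mu$.

On compact sets off the real axis, (2.2) gives
$$
c\int\frac{d\sigma}{1+f^2}\le|h(y)|\le C\int\frac{d\sigma}{|f-\eta|}.
$$
So by (6.1),
$$
|h(y)|=e^{N\ell_*+o(N)}\prod_j(1+|x_j|)(1+|f(x_j)|).
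$$
Now Proposition 2.1 yields (2.5), with
$$
b_N=|b|\prod_j(1+|x_j|)\cdot\exp\Bigl(-N\int\log(1+|x|)\,d\mu\Bigr).
$$
Finally, $|P(z)|\le b_NC^N(1+|z|)^N$. Therefore $1\le\int|P|\omega\le b_NC^N$, which gives the bound for $\mathcal C$. ∎

### Proof of Lemma 4.2

We treat the ray $R_+$; the other ray is handled in the same way. Near $R_+$ the function $U_N=\frac1N\log|\Phi_N/b_N|$ is subharmonic. By the bounds in Proposition 2.2, locally
$$
U_N\le C+\frac1N\bigl|\log\operatorname{dist}(\zeta,R_+)\bigr| .
$$
The sub-mean value inequality then shows that the $U_N$ are locally bounded above. Such a sequence is relatively compact in $L^1_{loc}$ unless a subsequence tends to $-\infty$ locally uniformly [H, Theorem 4.1.9]. By (4.2), $U_N\to\operatorname{Re}G$ in $L^1_{loc}$. The limit is harmonic, so $\Phi_N$ has $o(N)$ zeros in each compact set.

Use the coordinate $\lambda=\log\zeta=\varrho+i\epsilon$, in which the mirror image of $\lambda$ is $\bar\lambda$. Consider the rectangle
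$$
\log\delta\le\varrho\le\log7\delta,\qquad|\epsilon|\le\epsilon_0/4 .
$$
In a slightly larger rectangle write
$$
\Phi_N=b_N\,e^{H_N}\prod_{k=1}^M(\lambda-\lambda_k),\qquad M=o(N),
$$
with $H_N$ holomorphic. Then $\operatorname{Re}H_N/N\to\operatorname{Re}G$ in $L^1_{loc}$. These functions are harmonic, so their derivatives converge uniformly on the smaller rectangle. By (3.4), for $0<\epsilon\le\epsilon_0/4$ and large $N$,
$$
\log\Bigl|\frac{\Phi_N}{\Phi_N^*}\Bigr|\ge\epsilon\Bigl(cN-\sum_km_k(\varrho)\Bigr),\qquad m_k(\varrho)=\sup_{\epsilon>0}\frac1\epsilon\log^+\frac{|\varrho-i\epsilon-\lambda_k|}{|\varrho+i\epsilon-\lambda_k|}.
$$

If $\operatorname{Im}\lambda_k\le0$, then $m_k=0$. Otherwise, translation and scaling give $\int m_k\,d\varrho=\int m(u)\,du$, where
$$
m(u)=\sup_{t>0}\frac1{2t}\log\Bigl(1+\frac{4t}{u^2+(t-1)^2}\Bigr)\le\min\Bigl(\frac2{u^2},\;8+\log\Bigl(1+\frac6{u^2}\Bigr)\Bigr).
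$$
This integral is finite, so $\int\sum_km_k\,d\varrho=o(N)$. By Markov's inequality, outside a set of radii of measure $o(1)$ we have $|\Phi_N^*|<|\Phi_N|$ for all $0<\epsilon\le\epsilon_0/4$.

For $\epsilon_0/4\le\epsilon\le\epsilon_0$ the same inequality follows from (4.2) and (3.4). It remains to discard the finitely many radii for which the circle meets a zero of $\Phi_N$ or a real zero of $p_N$. ∎
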